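\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\Aep}{\mathsf A_\varepsilon}
\newcommand{\CC}{\mathsf C}
\newcommand{\B}{\widetilde B}
\newcommand{\D}{\widetilde D}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\n}{\mathfrak n}
\newcommand{\ex}{\mathbf{ex}}
\newcommand{\inv}{\mathbf{inv}}
\newcommand{\ninv}{\mathbf{ninv}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fract}{Fract}
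\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Cluster discriminants via Gauss's lemma]{Discriminants of Root of Unity Quantum Cluster Algebras via Gauss's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen, Trampel and Yakimov showed that if a root of unity quantum cluster algebra is free over the central subalgebra generated by the $\ell$-th powers of its cluster variables, then its discriminant is an integer times a monomial in the frozen variables. We give a short proof of this theorem, for all nerves and over both $\Z[\ep^{1/2}]$ and $\Z$, that uses no quantum Laurent phenomenon. The ingredients are the commutative Laurent phenomenon, one Gram determinant, Cramer's rule and Gauss's lemma. The proof also determines the exponents of the frozen variables. We then give short proofs of the accompanying theorems on exchange graphs and on the discriminants of quantum unipotent cells.
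\end{abstract}
\maketitle

\section{Introduction}

\subsection{Discriminants and cluster structures}
The discriminant of an algebra over a central subring is a strong invariant. For instance, it controls the automorphism groups of many polynomial identity (PI) algebras \cite{CPWZ1,CPWZ2}. Levitt and Yakimov \cite{LY} computed it for quantized Weyl algebras by comparing two quantum clusters. Nguyen, Trampel and Yakimov \cite{NTY} then introduced root of unity versions of the quantum cluster algebras of Berenstein and Zelevinsky \cite{BZ} and proved a general discriminant formula for them.

The purpose of this paper is to give a simpler proof of that formula, which is Theorem B below. We also reprove the two results that accompany it in \cite{NTY}, and we keep the lettering used there.

\subsection{Root of unity quantum cluster algebras}
Let $\zeta=\ep^{1/2}$ be a primitive $\ell$-th root of unity and $R=\Z[\zeta]$. A root of unity seed has $N$ cluster variables $X_1,\dots,X_N$. Their indices are divided into exchangeable, inverted frozen and non-inverted frozen ones:
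\[
[1,N]=\ex\sqcup\inv\sqcup\ninv .
\]
The compatibility condition \eqref{compat} of the seed involves positive integers $d_k$, $k\in\ex$. We will mostly assume:
\begin{center}
\textbf{(Coprime)}\quad $\ell$ is odd and coprime to $d_k$ for all $k\in\ex$.
\end{center}
Let $\Theta$ be a nonempty set of mutation-equivalent seeds. Denote by $\Aep(\Theta)$ the $R$-algebra generated by their cluster variables and by $X_i^{-1}$, $i\in\inv$. For $S=R$ or $S=\Z$, denote by $\CC_S(\Theta)$ the $S$-algebra generated by the $\ell$-th powers of these generators. When $\Theta$ is a whole mutation class, $\Aep(\Theta)$ is the root of unity quantum cluster algebra.

\begin{thmA}
\leavevmode
\begin{enumerate}
\item $\Aep(\Theta)$ is a PI domain.
\item $\CC_R(\Theta)$ is central in $\Aep(\Theta)$. Under {\rm(Coprime)}, $\CC_\Z(\Theta)$ is the ring generated by the corresponding classical cluster variables and inverted frozen variables. For a whole mutation class it is the classical cluster algebra.
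\item Under {\rm(Coprime)}, the root of unity and classical exchange graphs are canonically isomorphic.
\end{enumerate}
\end{thmA}

\subsection{Discriminants}
Following Fraser \cite{Fr}, call $\Theta$ a \emph{nerve} if it induces a connected subgraph of the exchange graph in which every $k\in\ex$ labels an edge. A whole mutation class is a nerve. Discriminants are taken with respect to the regular trace and are defined up to a unit of the central subring. The main theorem is the following.

\begin{thmB}
Assume {\rm(Coprime)} and let $\Theta$ be a nerve.
\begin{enumerate}
\item If $\Aep(\Theta)$ is free over $\CC_R(\Theta)$, then its rank is $\ell^N$ and its discriminant is
\[
\ell^{N\ell^N}\prod_{i\in\ninv}X_i^{\ell^N(\ell-1)} .
\]
\item If $\Aep(\Theta)$ is free over $\CC_\Z(\Theta)$, then its rank is $\ell^N\varphi(\ell)$ and its discriminant is
\[
\Big(\frac{\ell^{(N+1)\varphi(\ell)}}{\prod_{p\mid\ell}p^{\varphi(\ell)/(p-1)}}\Big)^{\ell^N}
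\prod_{i\in\ninv}X_i^{\ell^N(\ell-1)\varphi(\ell)} .
\]
\end{enumerate}
\end{thmB}

In \cite[Theorem B]{NTY} the exponents of the $X_i$ are unspecified nonnegative multiples of $\ell$, to be found in each application by a separate degree argument.

The proof in \cite{NTY} localizes $\Aep(\Theta)$ to a quantum torus. Its deepest ingredient is therefore the quantum Laurent phenomenon at roots of unity \cite[Theorem 3.10]{NTY}, obtained by adapting the proof for generic $q$. The later papers \cite{HLY,MNTY,WY} also take that result as an input, and we know of no other proof of Theorem B.

Our observation is that freeness makes this ingredient unnecessary. Freeness puts all traces in $\CC_S(\Theta)$, where the commutative Laurent phenomenon applies. By Cramer's rule, every element of $\Aep(\Theta)$ is then a Laurent polynomial in any given cluster of $\Theta$, possibly with integers and frozen variables in the denominator. For a cluster variable, Gauss's lemma removes these denominators, because its $\ell$-th power has none. The same argument gives both parts of the theorem together with the exponents. The proof is in Sections \ref{central} and \ref{disc}, and the only theorem on cluster algebras that it quotes is Theorem \ref{FZ}.

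Several steps have precedents. The use of traces and Cramer's rule is the classical way of bounding denominators in a ring of algebraic integers. Proposition \ref{frob} is \cite[Proposition 4.4]{NTY}, reproved here; for $\mathcal X$-varieties it goes back to Fock and Goncharov \cite{FG}. The Gram determinant \eqref{gram} is essentially the discriminant of a skew polynomial ring \cite[Proposition 2.8]{CPWZ2}, and the comparison of adjacent clusters follows \cite{LY,NTY}. Lemma \ref{gauss} is an elementary relative of the theorem of Huang, L\^e and Yakimov \cite{HLY} that mixed quantum tori are maximal orders.

\subsection{Quantum unipotent cells}
Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra and $w$ a Weyl group element of length $N$ and support $\mathcal S(w)$. Let $A_\ep(\n_+(w))$ be the $\Z[\ep]$-form of the quantum unipotent cell and $C_\ep(\n_+(w))$ its De Concini--Kac--Procesi central subalgebra \cite{DKP}; see Sect.~\ref{cells}.

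\begin{thmC}
Let $\ep$ be a primitive $\ell$-th root of unity, where $\ell$ is odd and coprime to the symmetrizing integers $(\alpha_i,\alpha_i)/2$, $i\in\mathcal S(w)$. The discriminant of $A_\ep(\n_+(w))$ over $C_\ep(\n_+(w))$ is, up to a unit of $\Z[\ep]$,
\[
\ell^{N\ell^N}\prod_{i\in\mathcal S(w)}\overline D_{\varpi_i,w\varpi_i}^{\,\ell^N(\ell-1)},
\]
where $\overline D_{\varpi_i,w\varpi_i}$ are the specialized unipotent quantum minors.
\end{thmC}

For finite dimensional $\mathfrak g$ and coefficients in a field, this was first proved in \cite{NTY0}. We reduce it to Theorem B by a single dimension count. Unlike Theorem B, Theorems A(3) and C use the Laurent phenomenon for generic $q$ from \cite{BZ}. Theorem C also uses the generic cluster structure of Goodearl and Yakimov \cite{GY}.

\subsection{Notation}
We write $[j,k]=\{j,\dots,k\}$, $\N=\{0,1,\dots\}$ and $I=[0,\ell-1]^N$. The standard basis of $\Z^N$ is $e_1,\dots,e_N$. For a vector $b$, $[b]_+$ is its componentwise positive part. For commuting $x_1,\dots,x_N$ we put $x^f=\prod_i x_i^{f_i}$. Euler's function is denoted by $\varphi$.

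\section{Preliminaries on seeds and discriminants}
This section recalls the definitions and states the commutative Laurent phenomenon.

\subsection{Classical seeds}
An \emph{exchange matrix} is an integer $N\times\ex$ matrix $\B=(b_{ij})$ with the following property: if $B$ is its $\ex\times\ex$ part, then $DB$ is skew-symmetric for some $D=\diag(d_k)$ with positive integer entries. For $k\in\ex$ let $b^k$ be the $k$-th column of $\B$, and set
\[
f^\pm=-e_k+[\pm b^k]_+ ,\qquad\text{so that}\qquad f^+-f^-=b^k .
\]
Let $E$ be the $N\times N$ identity matrix with its $k$-th column replaced by $f^+$. Let $F$ be the $\ex\times\ex$ identity matrix with its $k$-th row replaced by $([-b_{kj}]_+-\delta_{kj})_j$.

A \emph{classical seed} consists of $\B$ and algebraically independent elements $x_1,\dots,x_N$. Its \emph{mutation} in direction $k$ replaces $\B$ by $E\B F$ and $x_k$ by
\begin{equation}\label{clmut}
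x_k'=x^{f^+}+x^{f^-} .
\end{equation}

\begin{theorem}[{\cite[Theorem 3.1]{FZ1}, \cite[Proposition 11.2]{FZ2}}]\label{FZ}
Every cluster variable obtained from $(x_1,\dots,x_N;\B)$ by iterated mutation is a Laurent polynomial in $x_1,\dots,x_N$ with integer coefficients, in which no frozen variable has a negative exponent.
\end{theorem}

\subsection{Root of unity seeds}\label{seeds}
Let $\FF$ be a division algebra over $\Q(\zeta)$ and $\La:\Z^N\times\Z^N\to\Z/\ell$ an alternating bilinear form, which we identify with its matrix. A \emph{frame} with form $\La$ is a map $M:\Z^N\to\FF$ whose values are linearly independent over $\Q(\zeta)$, generate $\FF$ as a division algebra, and satisfy
\[
M(f)M(g)=\zeta^{\La(f,g)}M(f+g).
\]
It is determined by $\La$ and the \emph{cluster variables} $X_i=M(e_i)$, since
\begin{equation}\label{weyl}
M(f)=\zeta^{-\sum_{i<j}\La_{ij}f_if_j}X_1^{f_1}\cdots X_N^{f_N}.
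\end{equation}
Let $\TT$ be the $R$-span of all $M(f)$. Let $\TT_\ge\subseteq\TT$ be the subring spanned by those $M(f)$ with $f_i\ge0$ for all $i\in\ninv$.

The pair $(M,\B)$ is a \emph{root of unity seed} if
\begin{equation}\label{compat}
\La(b^k,e_i)\equiv\delta_{ki}d_k\pmod\ell\qquad(k\in\ex,\ i\in[1,N]).
\end{equation}
In matrix form this reads $\B^\top\La\equiv\D$, where $\D=(\delta_{ki}d_k)$ has size $\ex\times N$. The \emph{mutation} in direction $k$ replaces $\B$ by $E\B F$, $\La$ by $E^\top\La E$, and $X_k$ by
\begin{equation}\label{mut}
X_k'=M(f^+)+M(f^-).
\end{equation}
The new frame is defined by \eqref{weyl}. We can rewrite \eqref{mut} as
\begin{equation}\label{exch}
X_kX_k'=\sum_{\pm}\zeta^{\La(e_k,[\pm b^k]_+)}M([\pm b^k]_+).
\end{equation}

Mutation produces a seed with the same $D$, for the same reasons as in \cite[Sect.~3--4]{BZ}. By \eqref{compat}, $X_k'$ skew-commutes with each $X_i$, $i\ne k$, exactly as $M(f^+)$ does, which gives the product rule. Let $\FF_0$ be the division algebra generated by these $X_i$. The sum of the spaces $X_k^n\FF_0$, $n\in\Z$, is direct, and $0\ne(X_k')^n\in X_k^{-n}\FF_0$. This gives linear independence and generation. Finally, $E^2=1$ and $F^\top\D=\D E$, which gives \eqref{compat}.

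Mutation is an involution. The \emph{exchange graph} has the seeds of one mutation class as its vertices, and an edge labelled $k$ for each mutation in direction $k$.

\subsection{Discriminants}
Let a ring $A$ be free of finite rank over a central subring $C$. The \emph{regular trace} $\tr(a)\in C$ is the trace of left multiplication by $a$. For a basis $\mathbf y=(y_\alpha)$ put $d(\mathbf y)=\det(\tr(y_\alpha y_\beta))$. A change of basis with matrix $P$ multiplies this by $(\det P)^2$. Its class modulo $C^\times$ is the \emph{discriminant} of $A$ over $C$.

\section{The $\ell$-th powers of cluster variables}\label{central}
Here we prove Theorem A(1)--(2) and the form of Gauss's lemma that we need.

\subsection{The central subring}
Fix a root of unity seed and put $x_i=X_i^\ell=M(\ell e_i)$. These elements are central in $\FF$ and algebraically independent over $\Q(\zeta)$, and $M(\ell f+g)=x^fM(g)$. Let $K=\Q(\zeta)(x_1,\dots,x_N)$. Then
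\begin{equation}\label{basis}
\FF=\bigoplus_{f\in I}K\,M(f).
\end{equation}
Indeed, the right hand side is a finite dimensional domain over $K$, hence a division algebra, and it contains the frame.

\begin{proposition}\label{frob}
Under {\rm(Coprime)}, $(X_k')^\ell=x^{f^+}+x^{f^-}$. Thus $(M,\B)\mapsto(x_1,\dots,x_N;\B)$ commutes with mutation, and $K$ is the same for all seeds in a mutation class.
\end{proposition}

\begin{proof}
We have $\La(f^+,f^-)=\La(b^k,f^-)=-d_k$. So the two summands of \eqref{mut} commute up to $\zeta^{-2d_k}$, which is a primitive $\ell$-th root of unity. By the $q$-binomial theorem, the $\ell$-th power of their sum is $M(f^+)^\ell+M(f^-)^\ell=x^{f^+}+x^{f^-}$.
\end{proof}

\begin{proof}[Proof of Theorem A(1)--(2)]
By \eqref{basis}, the division algebra $\FF$ embeds in a matrix algebra over $K$, which gives (1). We have seen that $\ell$-th powers of cluster variables are central. The rest of (2) is Proposition \ref{frob}.
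\end{proof}

\subsection{Gauss's lemma}
Write $\Q\TT$ for the $\Q(\zeta)$-span of the $M(f)$.

\begin{lemma}\label{gauss}
If $a\in\Q\TT$ and $a^\ell\in\TT_\ge$, then $a\in\TT_\ge$.
\end{lemma}

\begin{proof}
Assign to each nonzero term $cM(f)$ a weight: either $\ord_{\mathfrak p}(c)$ for a fixed nonzero prime $\mathfrak p$ of the Dedekind domain $R$, or $f_i$ for a fixed $i\in\ninv$. An element of $\Q\TT$ lies in $\TT_\ge$ exactly when all its terms have nonnegative weight, for every such choice of weight.

Assume $a\neq0$, fix a choice, and let $m$ be the least weight of a term of $a$. Among the terms of weight $m$, let $cM(f)$ have the lexicographically first exponent. Consider a product of $\ell$ terms of $a$ with exponent $\ell f$, other than $(cM(f))^\ell$. One of its factors has an exponent preceding $f$, so the product has weight greater than $\ell m$. Such products cannot cancel $c^\ell M(\ell f)$. Hence $a^\ell$ has a term of weight $\ell m$, and $m\ge0$.
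\end{proof}

\section{Discriminants of nerve algebras}\label{disc}
In this section we prove Theorem B. Let $S=R$ or $S=\Z$, let $r$ be the rank of $R$ over $S$, and let $\Delta=\det(\tr_{R/S}\zeta^{i+j})_{0\le i,j<r}$. For $S=R$ we have $r=\Delta=1$. For $S=\Z$ we have $r=\varphi(\ell)$ and, by \cite[Proposition 2.7]{Wa},
\[
\Delta=\pm\,\ell^{\varphi(\ell)}\Big/\prod_{p\mid\ell}p^{\varphi(\ell)/(p-1)} .
\]
So the two parts of Theorem B are the two cases of the following statement.

\begin{theorem}\label{main}
Assume {\rm(Coprime)} and let $\Theta$ be a nerve. If $A=\Aep(\Theta)$ is free over $C=\CC_S(\Theta)$, then its rank is $r\ell^N$ and its discriminant is
\[
\delta=\Delta^{\ell^N}\Big(\ell^{N\ell^N}\prod_{i\in\ninv}x_i^{\ell^{N-1}(\ell-1)}\Big)^r .
\]
\end{theorem}

\begin{proof}
Fix a $C$-basis $\mathbf y$ of $A$. Take any seed $(M,\B)\in\Theta$ and put
\[
L=S[x_1,\dots,x_N][x_i^{-1}:i\in\ex\sqcup\inv].
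\]
Proposition \ref{frob} and Theorem \ref{FZ} give $S[x_1,\dots,x_N]\subseteq C\subseteq L$. The family
\[
\mathbf z=\big(\zeta^jM(f)\big)_{0\le j<r,\ f\in I}
\]
lies in $A$ and is an $L$-basis of $\TT_\ge$. By \eqref{basis} it is also a basis of $\FF$ over $\Fract L=\Fract C$. The family $\mathbf y$ is independent over this field and its span contains $\mathbf z$, so it is a basis too. Hence $A$ has rank $r\ell^N$, and its regular trace is the restriction of the regular trace $\tr:\FF\to\Fract C$. In particular,
\begin{equation}\label{trace}
\tr(A)\subseteq C\subseteq L .
\end{equation}

\smallskip
\emph{Step 1: the Gram determinant of $\mathbf z$.}
Let $c\in R$. If $f\notin\ell\Z^N$, then left multiplication by $cM(f)$ permutes the summands of \eqref{basis} and fixes none of them, so its trace is $0$. If $f=\ell h$, its trace is $\ell^N\tr_{R/S}(c)\,x^h$.

For $f\in I$ there is a unique $f^*\in I$ with $f+f^*\in\ell\Z^N$, and $M(f)M(f^*)=\prod_{f_i\ne0}x_i$. The Gram matrix of $\mathbf z$ is therefore the Kronecker product of $(\tr_{R/S}\zeta^{i+j})$ with the matrix whose only nonzero entries are $\ell^N\prod_{f_i\ne0}x_i$, in the positions $(f,f^*)$. Each $x_i$ occurs for $\ell^{N-1}(\ell-1)$ values of $f$. Thus
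\begin{equation}\label{gram}
d(\mathbf z)=\pm\Delta^{\ell^N}\Big(\ell^{N\ell^N}(x_1\cdots x_N)^{\ell^{N-1}(\ell-1)}\Big)^r\in L^\times\delta .
\end{equation}

\smallskip
\emph{Step 2: $A\subseteq\TT_\ge$.}
Write $a\in A$ as $\sum_\alpha c_\alpha z_\alpha$ with $c_\alpha\in\Fract L$. By \eqref{trace}, the linear system
\[
\sum_\alpha c_\alpha\tr(z_\alpha z_\beta)=\tr(az_\beta)
\]
has its coefficients and its right hand sides in $L$. Cramer's rule gives $d(\mathbf z)c_\alpha\in L$. Since $d(\mathbf z)$ is a nonzero integer times a monomial, $a\in\Q\TT$.

If $a$ is one of the defining generators of $A$, then also $a^\ell\in C\subseteq L\subseteq\TT_\ge$, so $a\in\TT_\ge$ by Lemma \ref{gauss}. Hence $A\subseteq\TT_\ge$.

\smallskip
\emph{Step 3: comparison along the nerve.}
We now know that each of the bases $\mathbf y$, $\mathbf z$ lies in the $L$-span of the other. By \eqref{gram}, the element $u=d(\mathbf y)/\delta$ is a unit of $L$:
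\[
u=c\,x^n,\qquad c\in S^\times,\quad n\in\Z^N,\quad n_i=0\ \text{ for }i\in\ninv .
\]
This holds for every seed in $\Theta$, and $u$ does not depend on the seed.

Let $c\,x^n=c'(x')^{n'}$ be the expressions for $u$ in two seeds of $\Theta$ joined by an edge labelled $k$. Set all $x_i$ equal to $1$, so that $x_k'=2$ by \eqref{clmut}. We get $2^{n_k'}=c/c'\in S^\times$, so $n_k'=0$. Both sides are then monomials in $x_1,\dots,x_N$, whence $n=n'$.

As $\Theta$ is a nerve, $n$ is the same for all its seeds and $n_k=0$ for all $k\in\ex$. So $u=c\prod_{i\in\inv}x_i^{n_i}$, which is a unit of $C$.
\end{proof}

\section{Specialization and exchange graphs}\label{spec}
The proof of Theorem B is complete. In this section we relate root of unity seeds to generic ones and deduce Theorem A(3).

\subsection{Specialization}
A \emph{generic seed} $(\wh M,\wh B)$ is defined as in Sect.~\ref{seeds}, with an indeterminate $v=q^{1/2}$ in place of $\zeta$, an integer valued form $\wh\La$, and equality in \eqref{compat}. By \cite[Corollary 5.2]{BZ}, all cluster variables in its mutation class lie in the $\Z[v^{\pm1}]$-span $\wh\TT$ of the $\wh M(f)$.

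Let $(\wh M,\wh B)$ have $N'\ge N$ variables and the same set $\ex$ as a root of unity seed $(M,\B)$. Let $\pi:\Z^{N'}\to\Z^N$ be the projection to the first $N$ coordinates. We call the generic seed a \emph{lift} of $(M,\B)$ if
\begin{equation}\label{lift}
\pi\wh B=\B\qquad\text{and}\qquad\wh\La(f,g)\equiv\La(\pi f,\pi g)\pmod\ell\quad\text{for all }f,g .
\end{equation}
A lift gives a ring homomorphism $\kappa:\wh\TT\to\TT$ with $\kappa(v)=\zeta$ and $\kappa(\wh M(f))=M(\pi f)$.

\begin{lemma}\label{kappa}
For every sequence of mutations and every $i\le N$, the map $\kappa$ sends the $i$-th variable of the mutated lift to the $i$-th variable of the mutated root of unity seed.
\end{lemma}

\begin{proof}
The conditions \eqref{lift} persist under mutation, because $\pi\wh E=E\pi$ and $\wh F=F$. The variables with index $i>N$ are frozen and map to $1$. Suppose that the claim holds for the seeds with frames $\wh M'$ and $M'$. Then $\kappa(\wh M'(f))=M'(\pi f)$ for $f\in\N^{N'}$, by \eqref{weyl}. The generic relation \eqref{exch} for the next mutation involves only elements of $\wh\TT$. Apply $\kappa$ to it, compare with \eqref{exch} at $\zeta$, and cancel $M'(e_k)$.
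\end{proof}

\begin{lemma}\label{liftex}
Every root of unity seed has a lift. Consequently, all cluster variables in its mutation class lie in $\TT$.
\end{lemma}

\begin{proof}
Choose a skew-symmetric integer matrix $\La_0$ that reduces to $\La$, and put $H=\B^\top\La_0-\D$. Then $H\equiv0\pmod\ell$, and $H\B=\B^\top\La_0\B-DB$ is skew-symmetric. The matrices
\[
\wh B=\begin{pmatrix}\B\\ 1_{\ex}\end{pmatrix},\qquad
\wh\La=\begin{pmatrix}\La_0&H^\top\\-H&H\B\end{pmatrix}
\]
satisfy \eqref{lift} and $\wh B^\top\wh\La=(\D\ \ 0)$, so they define a lift. The second assertion follows from Lemma \ref{kappa}.
\end{proof}

The block matrix $\wh\La$ is the standard one for quantization with principal coefficients; see \cite{Ze}. The extra rows of $\wh B$ also appear in the proof of \cite[Theorem 3.10]{NTY}.

\subsection{Proof of Theorem A(3)}
By Proposition \ref{frob}, taking $\ell$-th powers maps the root of unity exchange graph onto the classical one and preserves labels. It remains to prove injectivity. We use the bar involution, as in \cite[Sect.~6]{BZ}; it replaces the leading term analysis of \cite[Proposition 4.9]{NTY}.

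Suppose that $(M,\B)$ and $(M',\B)$ are mutation-equivalent and that $Y_i=M'(e_i)$ satisfies $Y_i^\ell=X_i^\ell$ for all $i$. By Lemma \ref{liftex}, $Y_i\in\TT$. Comparing the lexicographically first and last terms in $Y_i^\ell=M(\ell e_i)$ gives $Y_i=c_iX_i$ with $c_i\in R$ and $c_i^\ell=1$.

The map $cM(f)\mapsto\overline cM(f)$, where $\overline c$ is the complex conjugate of $c$, is an anti-automorphism of $\TT$ and extends to $\FF$. If it fixes the cluster variables of a seed, then it fixes the whole frame by \eqref{weyl}, and hence the mutated variables \eqref{mut}. So it fixes $Y_i$, and $c_i$ is real. Since $\ell$ is odd, $c_i=1$.

For the same reason, the relations $X_iX_j=\zeta^{2\La_{ij}}X_jX_i$ determine $\La$. Therefore $M'=M$.\qed

\section{Discriminants of quantum unipotent cells}
In this section we specialize cluster algebras that have a PBW basis and deduce Theorem C.

\subsection{Cluster algebras with PBW generators}
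Let $\mathsf A_q$ be the $\Z[v^{\pm1}]$-algebra generated by the cluster variables in the mutation class of a generic seed with $N$ variables. No frozen variable is inverted. Reducing the form modulo $\ell$ gives a root of unity seed, of which the generic seed is a lift. Let $\Theta$ be its mutation class, and let $\Phi_\ell$ be the $\ell$-th cyclotomic polynomial.

\begin{proposition}\label{pbw}
Assume {\rm(Coprime)}. Suppose that $\mathsf A_q$ is spanned over $\Z[v^{\pm1}]$ by the ordered monomials $Y_1^{m_1}\cdots Y_N^{m_N}$, $m\in\N^N$, in some $N$ of its cluster variables. Put $y_j=\kappa(Y_j)$. Then:
\begin{enumerate}
\item $\kappa$ induces an isomorphism $\mathsf A_q/(\Phi_\ell(v))\cong\Aep(\Theta)$;
\item $\CC_R(\Theta)$ is the polynomial ring $R[y_1^\ell,\dots,y_N^\ell]$, and $\Aep(\Theta)$ is free over it.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{kappa}, $\kappa$ maps $\mathsf A_q$ onto $A=\Aep(\Theta)$, and the $y_j$ are cluster variables. Hence
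\[
C_0:=R[y_1^\ell,\dots,y_N^\ell]\subseteq\CC_R(\Theta)\subseteq K .
\]
The $\ell^N$ ordered monomials $y^m$, $m\in I$, span $A$ over $C_0$. Let $K_0=\Fract C_0$. Then $K_0A$ is a finite dimensional domain over $K_0$ that contains all $X_i$, so it equals $\FF$. By \eqref{basis},
\[
\ell^N\ge[\FF:K_0]=\ell^N[K:K_0].
\]
Therefore $K_0=K$, and the $y^m$, $m\in I$, form a $K$-basis of $\FF$ and a $C_0$-basis of $A$. Since $1$ belongs to this basis, $A\cap K=C_0$, and so $\CC_R(\Theta)=C_0$.

The field $K_0=K$ has transcendence degree $N$, so the $y_j^\ell$ are algebraically independent. This proves (2). It also shows that all the $y^m$, $m\in\N^N$, are linearly independent over $R$, which proves (1).
\end{proof}

This dimension count takes the place of the specialization theorem \cite[Theorem 5.11]{NTY}, which builds on \cite{GLS}, and of the inductive identification of central subalgebras in \cite[Sect.~8.4]{NTY}.

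\subsection{Proof of Theorem C}\label{cells}
Fix a reduced expression $w=s_{i_1}\cdots s_{i_N}$. Let $A_q(\n_+(w))$ be the dual canonical $\Z[q^{\pm1}]$-form of the quantum unipotent cell, with dual PBW generators $f_1,\dots,f_N$. By definition, $A_\ep(\n_+(w))$ is its quotient by $(\Phi_\ell(q))$, and $C_\ep(\n_+(w))$ is generated over $\Z[\ep]$ by the images of $f_1^\ell,\dots,f_N^\ell$. We quote two results for generic $q$.

\begin{enumerate}
\item[(a)] The ordered monomials in $f_1,\dots,f_N$ form a $\Z[q^{\pm1}]$-basis of $A_q(\n_+(w))$ \cite[Sect.~4]{Ki}.
\item[(b)] The algebra $A_q(\n_+(w))\otimes_{\Z[q^{\pm1}]}\Z[v^{\pm1}]$ is the algebra $\mathsf A_q$ of a generic seed with $N$ variables and $d_k=(\alpha_{i_k},\alpha_{i_k})$. Up to units of $\Z[v^{\pm1}]$, each $f_j$ is a cluster variable, and the frozen variables are the minors $D_{\varpi_i,w\varpi_i}$, $i\in\mathcal S(w)$ \cite[Theorems A, B and Sect.~7]{GY}.
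\end{enumerate}
In (b) the sign of the exchange matrix is chosen so that $d_k>0$; this sign does not affect the cluster variables.

Put $\zeta=\ep^{(\ell+1)/2}$, so that $R=\Z[\ep]$ and $A_\ep(\n_+(w))=\mathsf A_q/(\Phi_\ell(v))$. The hypothesis on $\ell$ gives (Coprime). By (a), (b) and Proposition \ref{pbw},
\[
A_\ep(\n_+(w))\cong\Aep(\Theta),\qquad C_\ep(\n_+(w))\cong\CC_R(\Theta),
\]
and the first algebra is free over the second. The second is a polynomial ring over $R$, so its unit group is $R^\times$. Theorem B(1) now gives the formula.\qed

\begin{remark}
In \cite[Sect.~8.5]{NTY} the exponents in Theorem C are read off from the degree of the discriminant in the root lattice. That step needs $1-w$ to be injective on the span of the $\varpi_i$, $i\in\mathcal S(w)$, which can fail: the longest Weyl group element for $\mathfrak{sl}_3$ fixes $\varpi_1-\varpi_2$. Since Theorem B supplies the exponents, no such step is needed here.
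\end{remark}

\end{document}
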